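\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\DD{\mathbb{D}}
\def\pA{\mathcal{A}}
\def\pP{\mathcal{P}}
\def\one{\mathbf{1}}
\def\lmin{\lambda_{\min}}

\title{On exit time of matrix stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{\noindent
\emph{2020 Mathematics Subject Classification:} 60G52, 60G51, 60B20, 47B35\\
\emph{Key words and phrases:} stable process, exit time, positive definite cone, Wiener--Hopf factorization, Sparre Andersen theorem}

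\begin{abstract}
We consider Hermitian $n\times n$ stable processes, and more general L\'evy processes, with unitarily invariant jumps of rank one. We determine the law of the time $\tau$ at which they cease to be positive definite: its Laplace transform in time and in the starting point is given by an explicit $(n-1)$-fold integral of scalar Wiener--Hopf factors. We also obtain matrix versions of the identities of Spitzer and Sparre Andersen. As an application, the tail exponent of $\tau$ in the stable case is $n(1-\rho)$. Moreover, a symmetric random walk with such steps stays positive semidefinite for $N$ steps with probability of order $N^{-n/2}$, whatever the continuous law of the step size.
\end{abstract}

\section{Introduction}

Let $\HH_n$ be the space of Hermitian $n\times n$ matrices and let $(X_t,\PP^X)$ be the L\'evy process in $\HH_n$ given by
\begin{equation}\label{eq:process}
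\EE^0e^{i\tr(\Theta X_t)}=e^{-t\Psi(\Theta)},\qquad \Psi(\Theta)=\EE\,\psi(v^*\Theta v).
\end{equation}
Here $v$ is uniform on the unit sphere of $\CC^n$ and $\psi$ is any L\'evy--Khintchine exponent on $\RR$. The jumps of $X_t$ have the form $\xi vv^*$ with $\xi\in\RR$. Up to a linear change of time, these are the matrix models for free infinitely divisible laws introduced by Benaych-Georges \cite{BG} and Cabanal-Duvillard \cite{CD}, see also \cite{DPR}. The leading example is the strictly $\alpha$-stable process, for which
\begin{equation}\label{eq:stable}
\psi(z)=|z|^\alpha e^{-i\pi\alpha(\rho-1/2)\sgn z},
\end{equation}
where $\alpha\in(0,2)$, $\rho\in(0,1)\cap[1-1/\alpha,1/\alpha]$, and $\rho=1/2$ if $\alpha=1$. We write $X\succ0$ and $X\succeq0$ for positive definite and semidefinite matrices. Our object is the exit time
$$
\tau=\inf\{t\ge0\colon X_t\notin\Omega\},\qquad \Omega=\Omega_n=\{X\in\HH_n\colon X\succ0\}.
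$$

For $n=1$ the law of $\tau$ is described by the Wiener--Hopf factorization (\cite{SA}, \cite{Sp}, \cite{BD}). For stable processes Graczyk and Jakubowski \cite{GJ} derived from it an integral formula for the Laplace transform of $\tau$. The Mellin transform was found by Kuznetsov \cite{Ku}, and spectral expansions by Kuznetsov and Kwa\'snicki \cite{KK}.

In higher dimensions the theory of exit times from cones is mostly asymptotic. See \cite{BB}, \cite{BPW}, \cite{Le}, \cite{CDPW} for stable processes and walks, and \cite{DW} for walks with finite variance. The tail exponent in these works is in general implicit. We know of no earlier formula for the law of the exit time of a jump stable process from a convex cone, apart from cases which reduce to one dimension. A multidimensional Sparre Andersen theorem of a different kind, about convex hulls, is proved in \cite{KVZ}.

We give such a formula in Theorem \ref{thm:main}, for every $n$ and every $\psi$. It yields a Spitzer identity for matrix random walks (Corollary \ref{cor:Spitzer}). The same method shows that the exit times of the $n$ corners of $X_t$ satisfy an exact product formula (Theorem \ref{thm:corners}), which for symmetric walks does not depend on the step distribution (Corollary \ref{cor:SA}). In the last part we deduce sharp estimates of $\PP^X(\tau>t)$ for all symmetric and all stable processes (\ref{eq:process}), and the universal rate $N^{-n/2}$ (Theorem \ref{thm:estimate} and Corollary \ref{cor:tails}). The proofs use complex matrices and jumps of rank one. They do not apply to the isotropic stable process in $\HH_n$.

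The method rests on the fact that $\Psi$ is a divided difference of one scalar function at the eigenvalues of $\Theta$. We freeze $n-1$ eigenvalues, factorize in the remaining one, and integrate over the frozen ones. Proposition \ref{prop:J} shows that certain integrals of this type do not depend on $\psi$ at all. The underlying determinantal structure is that of multiparameter eigenvalue problems (\cite{At}, and \cite{AS} for Toeplitz matrices), although no result of that theory is needed.

\section{Divided differences and Wiener-Hopf factors}

This section contains the analytic part of the argument. We put $m=n-1$, we denote by $\CC_\pm$ the open upper and lower half-planes, and we write
$$
\Delta(w)=\prod_{j<k}(w_k-w_j),\qquad \Delta_j(w)=\frac{\Delta(w)}{\prod_{k\ne j}(w_j-w_k)}.
$$
Note that $\Delta_j(w)$ is a polynomial which does not depend on $w_j$.

The vector $(|v_1|^2,\dots,|v_n|^2)$ is uniform on the simplex. By the Hermite--Genocchi formula, $\Psi$ is therefore the following function of the eigenvalues:
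\begin{equation}\label{eq:dd}
\Psi(w_1,\dots,w_n)=\sum_{j=1}^n\frac{\varphi(w_j)}{\prod_{k\ne j}(w_j-w_k)},\qquad\text{where }\varphi^{(m)}=m!\,\psi.
\end{equation}
In the stable case $\varphi(z)=m!\,z^m\psi(z)/(\alpha+1)_m$, where $(\cdot)_m$ is the rising factorial. For $s\in\RR^m$ and a parameter $q$ let
$$
\sigma_s(x)=q+\Psi(x,s_1,\dots,s_m),\qquad D_s(x)=\prod_{j=1}^m(x-s_j).
$$
By Newton's interpolation formula, $D_s\sigma_s$ differs from $\varphi(x)+qx^m$ by a polynomial of degree less than $m$. Hence, for every $s$,
\begin{equation}\label{eq:key}
(q+\Psi(w))\Delta(w)=\sum_{j=1}^n\Delta_j(w)D_s(w_j)\sigma_s(w_j).
\end{equation}

It is convenient to allow complex jump densities. Let $\pA$ be the class of functions $\psi(z)=c-\int e^{i\xi z}p(\xi)\,d\xi$ with $c\in\RR$ and complex $p\in L^1(\RR)$. For $\psi\in\pA$ we assume that $q+c>\|p\|_1$, so that $\RE\sigma_s$ is bounded below on $\RR$ by a positive constant. We call $\psi$ \emph{rational} if $p$ is a finite linear combination of the functions $\xi^me^{-i\zeta\xi}\one_{\{\xi\IM\zeta<0\}}$, $\zeta\in\CC\setminus\RR$. Such $p$ are dense in $L^1(\RR)$, by the uniqueness of the Laplace transform. For rational $\psi$ we have
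\begin{equation}\label{eq:rational}
\psi(z)=c+\sum_l\frac{c_l}{(z-\zeta_l)^n},\qquad \Psi(w)=c+\sum_l\frac{c_l}{\prod_k(w_k-\zeta_l)}.
\end{equation}
Since $\sigma_s$ has winding number zero, it then factorizes as $\sigma_s=\sigma_s^+\sigma_s^-$, where $\sigma_s^\pm$ is rational, finite and non-zero at infinity, with all zeros and poles in $\CC_\mp$.

Let $N\in\{m,n\}$, $w\in\CC_-^N$ and $z\in\CC_+^N$. We put
$$
A(x)=\prod_{k=1}^N(x-w_k),\qquad B(x)=\prod_{k=1}^N(x-z_k),\qquad \delta=\sum_{k=1}^N(z_k-w_k)\ne0,
$$
$$
K_s=\exp\left(-\frac1{2\pi i}\int_\RR\Log\sigma_s(x)\sum_{k=1}^N\Big(\frac1{x-z_k}-\frac1{x-w_k}\Big)dx\right).
$$
For rational $\psi$, Cauchy's formula gives $K_s=\prod_k(\sigma_s^+(z_k)\sigma_s^-(w_k))^{-1}$. For polynomials $e_1,\dots,e_m$ of degree less than $N$ we define
$$
J[e_1,\dots,e_m]=\int_{\RR^m}\det[e_k(s_j)]\,\Delta(s)\,K_s\prod_{j=1}^m\frac{\sigma_s(s_j)}{A(s_j)B(s_j)}\,\frac{ds}{m!(2\pi)^m}.
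$$
When the determinant is expanded, each term of the integrand is bounded by $C\prod_j(1+s_j^2)^{-1}$.

\begin{prop}\label{prop:J}
Let $\psi\in\pA$.

(i) If $N=n$, then for every $\zeta\in\CC$
$$
\delta\,J[x-\zeta,\dots,(x-\zeta)x^{m-1}]=(-1)^n\big(B(\zeta)-A(\zeta)\big)\,J[1,\dots,x^{m-1}].
$$

(ii) If $N=m$, then $J[1,\dots,x^{m-1}]=i^{m^2}\big/\prod_{j,k}(z_j-w_k)$.
\end{prop}

\begin{proof}
For $m=0$ we have $J=1$ and there is nothing to prove. By density we may assume that $\psi$ is rational. We will show that for fixed $s'=(s_2,\dots,s_m)$
\begin{multline}\label{eq:inner}
\int_\RR\Big(\frac1{B(s_1)}-\frac1{A(s_1)}\Big)K_s\,\Delta(s)\prod_{j=1}^m\sigma_s(s_j)\,ds_1\\
=\begin{cases}0,&N=n,\\(-1)^{m-1}2\pi i\,\Delta(s'),&N=m.\end{cases}
\end{multline}
Put $q'=q+c$ and
$$
\chi(x)=q'x-\sum_l\frac{c_l}{(x-\zeta_l)\prod_{j\ge2}(s_j-\zeta_l)},\qquad\text{so that}\qquad\sigma_s(x)=\frac{\chi(x)-\chi(s_1)}{x-s_1}.
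$$
Since $\RE\chi'(s_1)=\RE\sigma_s(s_1)>0$, the curve $\gamma=\chi(\RR)$ is a smooth graph over the real axis, traversed from left to right. It is asymptotic to this axis. The substitution $\lambda=\chi(s_1)$ gives
$$
\Delta(s)\prod_{j=1}^m\sigma_s(s_j)\,ds_1=\Delta(s')\,Q(\lambda)\,d\lambda,\qquad Q(\lambda)=\prod_{j\ge2}(\chi(s_j)-\lambda).
$$

For $\lambda\notin\gamma$ the function $\chi-\lambda$ has no real zeros. Write $\chi-\lambda=q'\chi_\lambda^+\chi_\lambda^-$, where $\chi_\lambda^\pm$ is the quotient of monic polynomials which collects the zeros and poles lying in $\CC_\mp$. The function
$$
H(\lambda)=\prod_{k=1}^N\frac{-1}{q'\chi_\lambda^+(z_k)\chi_\lambda^-(w_k)}
$$
is holomorphic off $\gamma$, because it is symmetric in the zeros of each half-plane.

When $\lambda\to\chi(s_1)$, one zero of $\chi-\lambda$ tends to $s_1$ and the others tend to the zeros of $\sigma_s$. As $\chi$ is conformal at $s_1$, the first zero lies in $\CC_-$ when $\lambda$ is below $\gamma$, and in $\CC_+$ when $\lambda$ is above $\gamma$. So $H$ extends continuously to $\gamma$ from both sides, with the values $K_s/B(s_1)$ from below and $K_s/A(s_1)$ from above. When $|\lambda|\to\infty$, one zero is asymptotic to $\lambda/q'$ and the others tend to the poles of $\chi$. Thus $\lambda^NH(\lambda)\to1$ uniformly.

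We apply Cauchy's theorem to the two parts into which $\gamma$ cuts a large disc. It shows that the integral in (\ref{eq:inner}) equals
$$
\Delta(s')\lim_{R\to\infty}\oint_{|\lambda|=R}H(\lambda)Q(\lambda)\,d\lambda.
$$
Since $HQ\sim(-1)^{m-1}\lambda^{m-1-N}$, this proves (\ref{eq:inner}).

The polynomial $A-B$ has degree $N-1$ and leading coefficient $\delta$. Suppose that it is one of the arguments of $J$. We expand the determinant along this row, and in each term we integrate first in the variable at which $A-B$ is evaluated. By symmetry, (\ref{eq:inner}) applies to each term.

For $N=n$ we get $J=0$. So $J$ is an alternating $m$-linear form on the $m$-dimensional space of polynomials of degree at most $m$ modulo $A-B$. It is therefore a multiple of $\det(e_1,\dots,e_m,A-B)$, the determinant of coefficients in the basis $1,\dots,x^m$. For the two systems in (i) this determinant equals $(-1)^m(A(\zeta)-B(\zeta))$ and $\delta$, and (i) follows.

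For $N=m$ we find that $\delta J[1,\dots,x^{m-1}]=J[1,\dots,x^{m-2},A-B]$ does not depend on $\psi$ and $q$. We may thus take $\sigma_s\equiv1$. For distinct $z_j$ the residues in $\CC_+$ give
$$
J[1,\dots,x^{m-1}]=\frac{i^m\Delta(z)^2}{\prod_jA(z_j)B'(z_j)}=\frac{i^{m^2}}{\prod_jA(z_j)},
$$
and (ii) follows by continuity.
\end{proof}

A function on $\Omega$ is called \emph{invariant} if it depends only on the eigenvalues. For bounded invariant $u$ let
$$
\widehat u(w)=\int_\Omega u(X)e^{-i\tr(\diag(w)X)}\,dX,\qquad w\in\CC_-^n,
$$
where the Lebesgue measure is normalized by $\widehat1(w)=\prod_k(iw_k)^{-n}$. The integration formulas of Weyl and Harish-Chandra \cite{HC} give, with a constant $C_n\neq0$,
\begin{equation}\label{eq:HC}
\Delta(w)\widehat u(w)=C_n\int_{(0,\infty)^n}\Delta(x)u(\diag x)e^{-iw\cdot x}\,dx.
\end{equation}
For integrable bounded invariant functions on $\HH_n$ the same formula holds in the $L^2$ sense, with real $w$ and integration over $\HH_n$ and $\RR^n$.

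For $\psi\in\pA$ we define operators on bounded Borel functions on $\Omega$ by
$$
Lu(X)=-cu(X)+\EE\int_\RR(u\one_\Omega)(X+\xi vv^*)p(\xi)\,d\xi,\qquad G_q=(q-L)^{-1}.
$$
They preserve invariance. If $p\ge0$ and $c=\|p\|_1$, then $X_t$ is a compound Poisson process and $G_qu(X)=\EE^X\int_0^\tau e^{-qt}u(X_t)\,dt$.

Given a rational $\psi$, we fix an open disc $\DD$, with closure in $\CC_-$, which contains all $\zeta_l\in\CC_-$. We put
$$
\pP F(w)=\frac1{(2\pi i)^n}\oint_{(\partial\DD)^n}\frac{F(y)\,dy}{\prod_k(y_k-w_k)},\qquad w\in\DD^n.
$$

\begin{prop}\label{prop:P}
Let $\psi$ be rational and let $q$ be large enough.

(i) If $u$ is bounded and invariant, $F$ is holomorphic on $\CC_-^n$ and $\pP[(q+\Psi)\Delta F]=\Delta\widehat u$, then $F=\widehat{G_qu}$.

(ii) Let $s\in\RR^m$, $\IM\zeta\ge0$ and $f_s(x)=1/\big((x-\zeta)D_s(x)\sigma_s^-(x)\big)$. Then
$$
\pP\Big[(q+\Psi)\Delta\prod_{k=1}^nf_s(w_k)\Big]=\sigma_s^+(\zeta)\sum_{j=1}^n\frac{\Delta_j(w)}{w_j-\zeta}\prod_{k\ne j}f_s(w_k).
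$$
\end{prop}

\begin{proof}
(i) Let $g$ be bounded and invariant, with bounded support. Then $(q-L)g$ is obtained by applying the Fourier multiplier $q+\Psi$ to $g\one_\Omega$ and restricting to $\Omega$. By (\ref{eq:HC}), $\Delta\cdot((q-L)g)^\wedge$ is the orthogonal projection of $(q+\Psi)\Delta\widehat g$ onto the Hardy space $H^2(\CC_-^n)$. In each variable this projection subtracts the principal parts at the poles $\zeta_l\in\CC_-$, and so does $\pP$. Hence
$$
\Delta\cdot((q-L)g)^\wedge=\pP[(q+\Psi)\Delta\widehat g]\qquad\text{on }\DD^n.
$$
By bounded convergence this holds without the restriction on the support, in particular for $g=G_qu$. The operator $\pP$ is an orthogonal projection in $L^2((\partial\DD)^n)$. Therefore $\pP(q+\Psi)$ is injective on $H^2(\DD^n)$ when $q>\max_{(\partial\DD)^n}|\Psi|$, and (i) follows.

(ii) By (\ref{eq:key}) the function in brackets is
$$
\sum_j\Delta_j(w)\frac{\sigma_s^+(w_j)}{w_j-\zeta}\prod_{k\ne j}f_s(w_k).
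$$
The function $f_s$ is holomorphic in $\CC_-$. The rational function $\sigma_s^+(x)/(x-\zeta)$ vanishes at infinity, and $\zeta$ is its only pole outside $\DD$. Removing its principal parts in $\DD$ leaves $\sigma_s^+(\zeta)/(x-\zeta)$.
\end{proof}

\section{Laplace transform of $\tau$ and applications}

Let $Z_t=X_t-X_0$ and let $\lmin$ denote the smallest eigenvalue. By quasi-left-continuity,
\begin{equation}\label{eq:inf}
\{\tau>t\}=\Big\{\inf_{u\le t}\lmin(X_0+Z_u)>0\Big\}\qquad\text{a.s.}
\end{equation}
Thus $\PP^X(\tau>t)$ is invariant, increasing in $X$, and continuous along increasing sequences.

For $a\in(0,\infty)^n$ let $\PP_a$ be the law of the process started from the Wishart matrix $X_0=\sum_ka_k^{-1}g_kg_k^*$, where $g_1,\dots,g_n$ are independent standard Gaussian vectors in $\CC^n$. This is the matrix analogue of an exponential starting point. For bounded invariant $u$ and $b\in(0,\infty)^n$ we have
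\begin{equation}\label{eq:Wishart}
\EE_au(X_0)=\frac{\widehat u(-ia)}{\widehat1(-ia)},\qquad\EE_ae^{-\tr(\diag(b)X_0)}=\prod_{j,k}\frac{a_k}{a_k+b_j}.
\end{equation}
We can now state our main result.

\begin{thm}\label{thm:main}
Let $\psi$ be any L\'evy--Khintchine exponent, $q>0$ and $a,b\in(0,\infty)^n$. Then
\begin{multline}\label{eq:main}
\EE_a\int_0^\tau e^{-qt-\tr(\diag(b)X_t)}\,dt\\
=\frac{\prod_ka_k^n}{\sum_k(a_k+b_k)}\int_{\RR^m}K_s(a,b)\prod_{j=1}^m\frac{\sigma_s(s_j)}{\prod_k(a_k-is_j)(b_k+is_j)}\,\frac{\Delta(s)^2\,ds}{m!(2\pi)^m},
\end{multline}
where the integral converges absolutely and
$$
K_s(a,b)=\exp\left(-\frac1{2\pi}\int_\RR\Log\sigma_s(x)\sum_{k=1}^n\frac{a_k+b_k}{(a_k-ix)(b_k+ix)}\,dx\right).
$$
As $b\downarrow0$, the right-hand side of (\ref{eq:main}) increases to $(1-\EE_ae^{-q\tau})/q$.
\end{thm}

\noindent{\bf Remark.} By (\ref{eq:HC}) and (\ref{eq:Wishart}), the theorem gives the ordinary Laplace transform of $x\mapsto\Delta(x)\EE^{\diag x}e^{-q\tau}$. In view of (\ref{eq:inf}), it determines the law of $\tau$ for every starting point in $\Omega$. For stable processes $\sigma_s$ is an elementary function, by (\ref{eq:dd}). For $n=1$ there is no integration in $s$, and we recover the classical formula on which \cite{GJ} is based.

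\begin{proof}
Put $w=-ia$ and $z=ib$, so that $K_s(a,b)=K_s$. Let $u$ be the average of $e^{-\tr(\diag(b)X)}$ over unitary conjugations of $X$. By (\ref{eq:Wishart}), $\widehat u(w)=i^{-n^2}/\prod_kB(w_k)$. For $\psi\in\pA$ the formula (\ref{eq:main}) takes the form
\begin{equation}\label{eq:main2}
\widehat{G_qu}(w)=F(w),\qquad\text{where}\quad F(w)=\frac i\delta\,J[1,\dots,x^{m-1}]\quad(N=n).
\end{equation}
The function $F$ is holomorphic on $\CC_-^n$.

First let $\psi$ be rational and $q$ large. We take $\zeta=z_n$ and write $B(x)=(x-\zeta)B_0(x)$. Since $\prod_jA(s_j)=\prod_kD_s(w_k)$, Proposition \ref{prop:J}(i) gives
$$
F(w)=\frac{J[x-\zeta,\dots,(x-\zeta)x^{m-1}]}{i\prod_k(w_k-\zeta)}=\frac1i\int_{\RR^m}\frac{\prod_{k=1}^nf_s(w_k)}{\sigma_s^+(\zeta)}\,\mu(ds),
$$
where
$$
\mu(ds)=\prod_{j=1}^m\frac{\sigma_s(s_j)}{B_0(s_j)\sigma_s^+(z_j)}\,\frac{\Delta(s)^2\,ds}{m!(2\pi)^m}.
$$
Proposition \ref{prop:J}(ii), for the points $(w_k)_{k\ne j}$ and $z_1,\dots,z_m$, says that
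$$
\int_{\RR^m}\prod_{k\ne j}f_s(w_k)\,\mu(ds)=\frac{i^{m^2}}{\prod_{k\ne j}B(w_k)}.
$$
The integral for $F$ converges absolutely and uniformly on $(\partial\DD)^n$. So we may apply Proposition \ref{prop:P}(ii) under the integral sign, and we get
$$
\pP[(q+\Psi)\Delta F](w)=\frac{i^{m^2-1}}{\prod_kB(w_k)}\sum_{j=1}^n\Delta_j(w)B_0(w_j).
$$
The last sum equals $\Delta(w)$, because $B_0$ is monic of degree $m$. Moreover $i^{m^2-1}=i^{-n^2}$. The right-hand side is therefore $\Delta\widehat u$, and Proposition \ref{prop:P}(i) gives (\ref{eq:main2}).

Both sides of (\ref{eq:main2}) are holomorphic in $q$ and continuous in $p\in L^1(\RR)$ on the set $\RE q+c>\|p\|_1$. Hence (\ref{eq:main2}) holds throughout $\pA$. This proves the theorem for compound Poisson exponents with a jump density.

An arbitrary exponent $\psi$ is a locally uniform limit of such exponents, for instance of $l(1-e^{-\psi(z)/l-z^2/l^2})$. The corresponding processes can be realized so that they converge in probability, uniformly on bounded time intervals \cite[Theorem 15.17]{Ka}. Replacing $X_0$ by $X_0-\varepsilon I$ shifts the infimum in (\ref{eq:inf}) by $\varepsilon$. So under $\PP_a$ this infimum has no atom at $0$, and the left-hand sides of (\ref{eq:main}) converge.

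For the right-hand sides we use the subadditivity of $|\Psi|^{1/2}$ and the inequality $\RE\Psi\ge0$. They give
$$
C^{-1}(1+x^2)^{-1}\le|\sigma_s(x)/\sigma_s(0)|\le C(1+x^2),\qquad x\in\RR,
$$
uniformly in $s$ and along the approximation. Consequently
\begin{equation}\label{eq:K}
|K_s(a,b)|\le C|\sigma_s(0)|^{-n},
\end{equation}
with a constant which stays bounded as $b\downarrow0$. Since $\Delta(s)^2\le\prod_j(1+s_j^2)^{m-1}$, the integrand in (\ref{eq:main}) is bounded by $C\prod_j(1+s_j^2)^{-1}$. Dominated convergence ends the proof.
\end{proof}

Proposition \ref{prop:J}(i) with $\zeta=0$ gives a second form of (\ref{eq:main}). For a number $b>0$ with $b^n<\prod_ka_k$, and with all $b_k$ equal to $b$,
\begin{multline}\label{eq:alt}
\EE_a\int_0^\tau e^{-qt-b\tr X_t}\,dt\\
=\frac{\prod_ka_k^n}{\prod_ka_k-(-b)^n}\int_{\RR^m}K_s(a,b)\prod_{j=1}^m\frac{is_j\,\sigma_s(s_j)}{(b+is_j)^n\prod_k(a_k-is_j)}\,\frac{\Delta(s)^2\,ds}{m!(2\pi)^m}.
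\end{multline}
This extends from $\pA$ to all compound Poisson exponents by smoothing the jump law. For $n=2$ it extends to all $\psi$, by (\ref{eq:K}) and the inequality $|\Psi(s,s)|\le4|\Psi(0,s)|$.

\begin{cor}\label{cor:two}
For the stable process with $n=2$,
$$
\EE_ae^{-q\tau}=1-\frac{R(0)}2-\frac1\pi\int_0^\infty\IM R(s)\,\frac{ds}s,
$$
where
$$
R(s)=\frac{q\,(q+\psi(s))\,K_s(a,0+)}{(1-is/a_1)(1-is/a_2)},\qquad\sigma_s(x)=q+\frac{x\psi(x)-s\psi(s)}{(\alpha+1)(x-s)}.
$$
\end{cor}

\begin{proof}
Define $R_b$ like $R$, with $K_s(a,b)$ in place of $K_s(a,0+)$. Then $R_b(-s)=\overline{R_b(s)}$. By (\ref{eq:alt}), $1-\EE_ae^{-q\tau}$ is the limit, as $b\downarrow0$, of
$$
\frac1{2\pi}\int_\RR\frac{is\,R_b(s)}{(b+is)^2}\,ds=\frac1\pi\int_0^\infty\frac{2bs^2\RE R_b(s)+s(s^2-b^2)\IM R_b(s)}{(b^2+s^2)^2}\,ds.
$$
The function $\Log\sigma_s(x)$ is H\"older continuous in $(s,x)$, uniformly on unit balls. By the Plemelj--Privalov theorem, $R_b(s)$ is locally H\"older continuous in $(s,b)\in\RR\times[0,1]$. By (\ref{eq:K}) it is $O(s^{-2})$ at infinity, uniformly in $b$. The first term of the numerator therefore contributes $R(0)/2$ in the limit, and dominated convergence applies to the second.
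\end{proof}

\subsection{Interpretation in terms of convolutions}

Let $S_N$ be the random walk with $S_0=0$ whose steps are distributed as $\xi vv^*$, where $\xi$ is a real random variable independent of $v$. For such walks the limit in Theorem \ref{thm:main} can be computed for every $n$. We denote by $X'$ the upper left $m\times m$ corner of a matrix $X$, and by $X''$ its last diagonal entry.

Let $n\ge2$ and $0<r<1$. Let $u$ be uniform on the unit sphere of $\CC^m$ and independent of $\xi$. The function of $\Theta\in\HH_m$
\begin{equation}\label{eq:mu}
\det\Big(I-rm\,\EE\big[uu^*e^{i\xi u^*\Theta u}\big]\Big)\exp\Big(n\sum_{k=1}^\infty\frac{r^k}k\,\EE\big[e^{i\tr(\Theta S_k')};\,S_k''\ge0\big]\Big)
\end{equation}
is the characteristic function of a finite signed measure $\mu_r$ on $\HH_m$. This measure is obtained by reading the determinant and the exponential in the convolution algebra. It involves only the laws of the walk at fixed times.

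\begin{cor}\label{cor:Spitzer}
We have
$$
\sum_{N=0}^\infty r^N\,\PP(S_1\succeq0,\dots,S_N\succeq0)=\mu_r(\overline{\Omega}_{n-1}).
$$
\end{cor}

\begin{proof}
We use (\ref{eq:alt}) with $\psi(z)=r(1-\EE e^{i\xi z})$, $q=1-r$ and all $a_k$ equal to $a$. If $b\downarrow0$ and then $a\to\infty$, its left-hand side tends to the series in the statement.

Let $\Theta=\diag(s)$. Under the weight $m|u_j|^2$, the variable $u^*\Theta u$ has the law of $\sum_{k\le m}s_k|v_k|^2+s_j|v_n|^2$. So the matrix in (\ref{eq:mu}) is diagonal with entries $\sigma_s(s_j)$. Expanding $\Log\sigma_s$ in powers of $r$, we see that $K_s(a,b)$ is the exponential in (\ref{eq:mu}), with the indicator of $\{S_k''\ge0\}$ replaced by $\min(e^{-bS_k''},e^{aS_k''})$. Hence $K_s\prod_j\sigma_s(s_j)$ is the characteristic function of an invariant measure $\mu^{a,b}$, which tends to $\mu_r$ in total variation.

The factor $\prod_j(1-is_j/a)^{-n}$ is the characteristic function of $W/a$, where $W$ is an $m\times m$ Wishart matrix with $n$ degrees of freedom. Finally, let $E_k$ be the $k$-th elementary symmetric function of the eigenvalues. For $Y_0\in\Omega_m$ we have the Wishart moment
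$$
\int_{\Omega_m}E_k(Y)e^{-\tr(Y_0Y)}\,dY=\frac{m!}{(m-k)!}\,\frac{E_k(Y_0^{-1})}{(\det Y_0)^m}.
$$
It follows that
$$
\prod_j\frac{is_j}{(b+is_j)^n}=\int_{\Omega_m}g(bY)e^{-i\tr(\Theta Y)}dY,
$$
where $g(Y)=e^{-\tr Y}\sum_{k=0}^m(-1)^k\frac{(m-k)!}{m!}E_k(Y)$ is bounded on $\Omega_m$ and $g(0)=1$.

The Plancherel measure for invariant functions on $\HH_m$ is $\Delta(s)^2ds/(m!(2\pi)^m)$. Its constant can be read from (\ref{eq:Wishart}) and Proposition \ref{prop:J}(ii) with $\sigma_s\equiv1$. The right-hand side of (\ref{eq:alt}) thus equals
$$
\frac{a^n}{a^n-(-b)^n}\int_{\HH_m}\EE\big[g(b(Y+W/a));\,Y+W/a\succ0\big]\,\mu^{a,b}(dY).
$$
This tends to $\mu_r(\overline\Omega_m)$ as $b\downarrow0$ and then $a\to\infty$.
\end{proof}

\subsection{Exit times of the corners}

Let $\tau_k$ be the first time at which the upper left $k\times k$ corner of $X_t$ is not positive definite. Then $\tau=\tau_n\le\tau_{n-1}\le\dots\le\tau_1$. Let $T_1<T_2<\dots$ be the points of an independent Poisson process of rate $q$. We put
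$$
M_q=-\inf_{t\le T_1}(Z_t)_{11},\qquad\Phi_q(x)=\EE e^{-M_q/x}=\frac{\widehat\kappa(q,0)}{\widehat\kappa(q,1/x)},
$$
where $\widehat\kappa$ is the Laplace exponent of the descending ladder process of the real L\'evy process $(Z_t)_{11}$. With $dU$ the Haar probability on the unitary group, let
$$
V_n(X)=\int\PP^{UXU^*}(\tau_n>T_1,\ \tau_{n-1}>T_2,\ \dots,\ \tau_1>T_n)\,dU.
$$

\begin{thm}\label{thm:corners}
For any L\'evy--Khintchine exponent $\psi$ and any $q>0$,
\begin{equation}\label{eq:corners}
\PP_a(\tau_n>T_1,\ \tau_{n-1}>T_2,\ \dots,\ \tau_1>T_n)=\prod_{k=1}^n\Phi_q(1/a_k).
\end{equation}
If $X\in\Omega$ has distinct eigenvalues $x_1,\dots,x_n$, then
\begin{equation}\label{eq:det}
V_n(X)=\frac1{\Delta(x)}\det\Big[\EE\big[(x_j-M_q)^{k-1};\,M_q<x_j\big]\Big]_{j,k=1}^n.
\end{equation}
\end{thm}

\begin{proof}
The $k\times k$ corner is again a process of type (\ref{eq:process}), with exponent $\Psi(w_1,\dots,w_k,0,\dots,0)$. Passing to a corner preserves the class $\pA$, rationality and the function $\sigma_0$, and it does not increase $\|p\|_1$. Let $V_k$ and $G_q^{(k)}$ refer to this corner. The Markov property at $T_1$ gives
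\begin{equation}\label{eq:rec}
V_0=1,\qquad V_k=qG_q^{(k)}\widetilde V_{k-1},\qquad\widetilde V_{k-1}(X)=\int V_{k-1}\big((UXU^*)'\big)\,dU.
\end{equation}
For $\psi\in\pA$ we take (\ref{eq:rec}) as the definition.

Let $\psi$ be rational, let $q$ be large, and put $\omega(x)=q/(\sigma_0^+(0)\sigma_0^-(x))$. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
\widehat V_n(w)=\widehat1(w)\prod_{k=1}^n\omega(w_k).
\end{equation}
Under $\PP_a$ the characteristic function of $X_0'$ at $\Theta\in\HH_m$ is $\prod_ka_k^m/Q(a_k)$, where $Q(y)=\det(y-i\Theta)$. For distinct $a_k$ we multiply it by
$$
\sum_j\frac{Q(a_j)}{\prod_{k\ne j}(a_j-a_k)}=1.
$$
This writes the law of $X_0'$ as a combination of the $m$-dimensional starting laws with parameters $(a_k)_{k\ne j}$, with coefficients $a_j^m/\prod_{k\ne j}(a_j-a_k)$. By (\ref{eq:Wishart}) and the induction hypothesis,
$$
\Delta(w)\,(\widetilde V_m)^\wedge(w)=\widehat1(w)\sum_j\Delta_j(w)\,w_j^m\prod_{k\ne j}\omega(w_k).
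$$
By Proposition \ref{prop:P}(ii) with $s=0$ and $\zeta=0$, the right-hand side multiplied by $q$ equals $\pP[(q+\Psi)\Delta\,\widehat1\prod_k\omega(w_k)]$. Now Proposition \ref{prop:P}(i) gives (\ref{eq:ind}).

Thus $\EE_aV_n(X_0)=\prod_k\EE_{a_k}V_1(X_0)$. As in the proof of Theorem \ref{thm:main}, this identity extends first to $\pA$ and then to all exponents, the argument on atoms being applied to each corner. This proves (\ref{eq:corners}).

By (\ref{eq:HC}), formula (\ref{eq:corners}) means that $\Delta(x)V_n(\diag x)$ is the convolution of $\Delta\one_{(0,\infty)^n}$ with the law of $n$ independent copies of $M_q$. This is (\ref{eq:det}) for almost every $x$. By (\ref{eq:inf}), both sides of (\ref{eq:det}) are continuous along sequences which increase in each coordinate, so the equality holds everywhere.
\end{proof}

Let $M_0=-\inf_{t\ge0}(Z_t)_{11}$. For the walk $S_N$, let $\eta_k$ be the first $N$ at which its $k\times k$ corner is not positive semidefinite.

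\begin{cor}\label{cor:SA}
(i) The probability $\PP^X(\tau=\infty)$ is given by the right-hand side of (\ref{eq:det}) with $q=0$. Moreover,
$$
\PP^0(X_t\succeq0\text{ for all }t)=\PP^0\big((X_t)_{11}\ge0\text{ for all }t\big)^n.
$$
(ii) For $0<r<1$,
$$
\sum_{0\le N_1\le\dots\le N_n}r^{N_n}\,\PP(\eta_n>N_1,\dots,\eta_1>N_n)=\exp\Big(n\sum_{k=1}^\infty\frac{r^k}k\,\PP(S_k''\ge0)\Big).
$$
If $\xi$ is symmetric and has no atoms, both sides equal $(1-r)^{-n/2}$.
\end{cor}

\begin{proof}
The event in (\ref{eq:corners}) lies between $\{\tau=\infty\}$ and $\{\tau>T_1\}$. If $M_0<\infty$, it is reached on a bounded time interval. So (i) follows by letting $q\to0$ in (\ref{eq:det}), and by letting $q\to0$ and then $a\to\infty$ in (\ref{eq:corners}).

For (ii) take $\psi(z)=r(1-\EE e^{i\xi z})$ and $q=1-r$. The numbers of jumps before $T_1,\dots,T_n$ are $N_1,\dots,N_n$ with probability $(1-r)^nr^{N_n}$. Letting $a\to\infty$ in (\ref{eq:corners}), we find that the left-hand side in (ii) is $(\sum_Nr^N\PP(\eta_1>N))^n$. It remains to apply the one-dimensional identity of Sparre Andersen \cite{SA}, which is the case $n=1$ of (ii).
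\end{proof}

\subsection{Application to symmetric and stable processes}

For $X\in\Omega$ with eigenvalues $x_1,\dots,x_n$ we put $\Pi_q(X)=\prod_k\Phi_q(x_k)$. We write $f\asymp g$ when $f/g$ lies between two positive constants.

\begin{thm}\label{thm:estimate}
Let $X_t$ be symmetric or stable. Then for all $X\in\Omega$ and $t>0$
$$
\PP^X(\tau>t)\asymp\Pi_{1/t}(X)\asymp\prod_{k=1}^n\PP^{x_kI}(\tau_1>t).
$$
The constants depend only on $n$ in the symmetric case, and on $n,\alpha,\rho$ in the stable case.
\end{thm}

\noindent{\bf Remark.} The factors on the right are one-dimensional. For symmetric processes they are estimated in \cite{KMR}.

\begin{proof}
The second comparison follows from the first one, applied with $n=1$ to the diagonal entry. We prove the first one in four steps.

\emph{Step 1: $V_n\asymp\Pi_q$ for every $\psi$, with constants depending only on $n$.} Let $W$ be a standard $n\times n$ Wishart matrix with $n$ degrees of freedom, and let $\Lambda$ be its largest eigenvalue. Formula (\ref{eq:corners}) says that $\EE V_n(X^{1/2}WX^{1/2})=\Pi_q(X)$. Since $V_n$ is increasing, we get $V_n\le C\Pi_q$ with $C=1/\PP(W\succeq I)$.

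The function $\widehat\kappa(q,\cdot)$ is concave and positive, so $\Phi_q(Kx)\le K\Phi_q(x)$ for $K\ge1$. Therefore
\begin{align*}
K^{-n}\Pi_q(X)\le\Pi_q(X/K)&\le\EE V_n(\Lambda X/K)\\
&\le V_n(X)+CK^{-n}\Pi_q(X)\,\EE[\Lambda^n;\,\Lambda>K].
\end{align*}
A large $K$ gives the lower bound.

\emph{Step 2: a correlation inequality.} Write $\Pi_q=g\theta$, where $\theta(X)=\Phi_q(\lmin(X))$ and $g$ is the product of the other $m$ factors. We extend $g$ and $\theta$ by zero outside $\Omega$. Both functions are increasing. We claim that
\begin{equation}\label{eq:Harris}
\EE^X[g(X_t);\,\tau>t]\ \EE^X\theta(X_t)\le\EE^X[\Pi_q(X_t);\,\tau>t]\le Ce^{qt}V_n(X).
\end{equation}
The second inequality follows from Step 1, because $V_n$ is a $q$-potential of the killed process by (\ref{eq:rec}).

For a compound Poisson process, both $g(X_t)\one_{\{\tau>t\}}$ and $\theta(X_t)$ increase when a jump with $\xi>0$ is added, and decrease when a jump with $\xi<0$ is added. Bounded Poisson functionals with this property are positively correlated, by the Harris--FKG inequality \cite[Theorem 20.4]{LP}. This is the first inequality. For a general process we keep $g$ and $\theta$ fixed and approximate as in Theorem \ref{thm:main}. We obtain the inequality at the starting point $X-\varepsilon I$ for all but countably many small $\varepsilon>0$, and we let $\varepsilon\downarrow0$ using (\ref{eq:inf}).

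\emph{Step 3: a lower bound.} Put $\rho=1/2$ in the symmetric case. We show that
\begin{equation}\label{eq:theta}
\EE^X\theta(X_t)\ge c\,(qt)^{1-\rho},\qquad 0<qt\le1.
\end{equation}
Observe first that $\PP(Z_1\succ I)>0$ if $\psi$ is stable, or real and non-zero. Indeed, $\tr Z_{1/n}$ is then unbounded above. So the support of $Z_{1/n}$ contains a matrix $Y$ with $\tr Y>1$, together with all its conjugates, and $n$ of these conjugates add up to $(\tr Y)I$.

In the stable case, scaling and the relation $\widehat\kappa(1,y)=y^{\alpha(1-\rho)}\widehat\kappa(1,1/y)$ for the normalized process \cite[Lemma 5]{GJ0} give
\begin{equation}\label{eq:Phistable}
\Phi_q(x)\asymp\min(1,qx^\alpha)^{1-\rho}.
\end{equation}
Since $\PP(Z_t\succ t^{1/\alpha}I)=\PP(Z_1\succ I)>0$, we get (\ref{eq:theta}).

In the symmetric case write $\psi(z)=\int(1-\cos\xi z)\xi^{-2}\nu(d\xi)$, where $\nu$ is a symmetric measure whose atom at $0$ is the Gaussian part. Let $h(r)=\int\max(r,|\xi|)^{-2}\nu(d\xi)$. Then $\sigma_0(y/r)\le(q+2h(r))(1+y^2)$. Theorem \ref{thm:main} for the diagonal entry gives
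\begin{equation}\label{eq:Phisym}
\Phi_q(r)=\sqrt q\,\exp\Big(-\frac1{2\pi}\int_\RR\frac{\log\sigma_0(y/r)}{1+y^2}\,dy\Big)\ge\frac12\sqrt{\frac q{q+2h(r)}}.
\end{equation}
If $h\le1/t$ everywhere, then $\PP(Z_t=0)\ge1/e$, and (\ref{eq:theta}) follows from (\ref{eq:Phisym}). Otherwise we choose $r$ with $h(r)=1/t$. It suffices to bound $\PP(Z_t\succeq rI)$ below by a constant depending only on $n$. After rescaling we may assume that $t=r=h(1)=1$.

Suppose that the jumps with $|\xi|>1$ have rate at least $1/2$. With probability bounded below there are exactly $3n$ of them before time $1$, all with $\xi>1$, and their sum is $\succeq2I$. The rest of $Z_1$ has mean square Hilbert--Schmidt norm $\nu([-1,1])\le1/2$. So it is $\succeq-I$ with probability at least $1/2$.

In the opposite case there is no such jump with probability at least $e^{-1/2}$, and $1/2\le\nu([-1,1])\le1$. The symmetric measures on $[-1,1]$ with mass in $[1/2,1]$ form a weakly compact set. On this set $\PP(Z_1\succ I)$ is positive and lower semicontinuous, hence bounded below. This proves (\ref{eq:theta}).

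\emph{Step 4: conclusion.} We have $\PP^X(\tau>t)\PP(T_n\le t)\le V_n(X)$. With $q=1/t$, Step 1 gives the upper bound.

For the lower bound note that $\widetilde V_m\le1$. Also $\widetilde V_m\le Cg$, by Step 1 for the corner and the interlacing of eigenvalues. We split the time integral in (\ref{eq:rec}) at $\varepsilon/q$, where $0<\varepsilon<1$. By (\ref{eq:Harris}) and (\ref{eq:theta}),
$$
V_n(X)=q\int_0^\infty e^{-qt}\,\EE^X[\widetilde V_m(X_t);\,\tau>t]\,dt\le C\varepsilon^\rho\,V_n(X)+\PP^X(\tau>\varepsilon/q).
$$
We fix $\varepsilon$ with $C\varepsilon^\rho\le1/2$ and take $q=\varepsilon/t$. Then $\PP^X(\tau>t)\ge c\,\Pi_{\varepsilon/t}(X)$. Finally, $\Phi_q(x)/q$ decreases in $q$, being a Laplace transform in time. Hence $\Pi_{\varepsilon/t}\ge\varepsilon^n\Pi_{1/t}$.
\end{proof}

\begin{cor}\label{cor:tails}
(i) For the stable process,
$$
\PP^X(\tau>t)\asymp\prod_{k=1}^n\min(1,x_k^\alpha/t)^{1-\rho}.
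$$
For $\beta>0$ we have $\EE^X\tau^\beta<\infty$ if and only if $\beta<n(1-\rho)$.

(ii) There is $c_n>0$ such that, for every symmetric $\xi$ without atoms and every $N\ge1$,
$$
c_nN^{-n/2}\le\PP(S_1\succeq0,\dots,S_N\succeq0)\le\frac{(n/2)_N}{(n)_N}.
$$
The upper bound is asymptotic to $\frac{\Gamma(n)}{\Gamma(n/2)}N^{-n/2}$.
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{thm:estimate} and (\ref{eq:Phistable}).

The coefficient of $r^N$ in Corollary \ref{cor:SA}(ii) is $(n/2)_N/N!$. It is a sum of $(n)_N/N!$ probabilities, each at least $\PP(\eta_n>N)$. This gives the upper bound in (ii).

For the lower bound let the walk jump at rate $1$, so that $h\le1$. We apply Theorem \ref{thm:estimate} and (\ref{eq:Phisym}) with $t=2N$ and $X=\varepsilon I$, and let $\varepsilon\downarrow0$. The process started at $0$ then stays positive semidefinite until time $2N$ with probability at least $cN^{-n/2}$. The probability of fewer than $N$ jumps in this time is exponentially small. This proves the bound for $N\ge N_0(n)$. For smaller $N$ we use $\PP(\eta_n>N)\ge2^{-N}$.
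\end{proof}

\noindent{\bf Remark.} For $n=1$ the upper bound in (ii) is the Sparre Andersen probability $4^{-N}\binom{2N}N$, and it is an equality. By (i), the symmetric stable process has a finite mean exit time exactly when $n\ge3$, for every $\alpha$.

\end{document}
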